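\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

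\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Riesz basis criterion]{A short proof of the Riesz basis criterion under local form subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Mityagin and Siegl on the Riesz basis property for perturbations of a self-adjoint operator that are locally form subordinate without a power decay. One entrywise bound on the resolvent shows that an explicit operator intertwining the unperturbed and perturbed spectral projections is close to the identity. The proof needs no Schatten class condition and allows eigenvalues of any multiplicity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider a self-adjoint operator $A$ in a separable Hilbert space $\cH$ with the spectral decomposition
\begin{equation}\label{A.def}
A=\sum_{n=1}^\infty \mu_n P_n^0, \qquad 0<\mu_1<\mu_2<\dots, \qquad \mu_n\to\infty,
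\end{equation}
where $P_n^0$ are the orthogonal eigenprojections and $\sum_n P_n^0=I$, and put
\begin{equation}\label{rn.def}
r_n:=\tfrac12\dist(\mu_n,\sigma(A)\setminus\{\mu_n\}), \quad n\in\N=\{1,2,\dots\}.
\end{equation}
The main case is that of simple eigenvalues, where $P_n^0=\langle\cdot,\psi_n\rangle\psi_n$ for an orthonormal basis $\{\psi_n\}_{n\in\N}$. We perturb $A$ by a non-symmetric form $v$ and ask whether the eigenvectors and root vectors of the resulting operator $T$ contain a Riesz basis.

Classical answers, for bounded or $p$-subordinate perturbations, are given in \cite[Sec.~V.4]{Kato} and \cite[Chap.~I]{Markus}. Conditions on the action of the perturbation on the individual vectors $\psi_n$ were developed in \cite{AM12a,Shk10,AM12b}; see also the survey \cite{Shk16}. Their form version is the \emph{local form subordination}
\begin{equation}\label{loc.sub.intro}
|v(\psi_j,\psi_k)|\leq\omega_j\omega_k, \quad j,k\in\N,
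\end{equation}
studied in \cite{MS16,MS19} under power bounds on $\omega_j$ and on the gaps. Mityagin and Siegl \cite[Thm.~3.4]{MS25} replaced the power bounds by
\begin{equation}\label{asm:l1}
\sum_{j=1}^\infty\frac{\omega_j^2}{\mu_j}<\infty
\end{equation}
and
\begin{equation}\label{asm:G}
\cG(n):=\sum_{j\neq n}\frac{\omega_j^2}{|\mu_n-\mu_j|}+\frac{\omega_n^2}{r_n}=o(1), \quad n\to\infty.
\end{equation}
Assuming also that $A^{-1}$ is in a Schatten class, they proved that the Riesz projections of $T$ are simultaneously similar to those of $A$. Here a bounded part of the spectrum of $T$ is collected in one projection $S_0$, whose unperturbed counterpart is $S_0^0=P_1^0+\dots+P_N^0$, and $P_n$, $n>N$, belongs to the eigenvalue near $\mu_n$.

The proof in \cite{MS25} applies an abstract criterion, which requires that the projections be complete and that $\sum_n|\langle P_nf,f\rangle|<\infty$ for every $f$. Completeness comes from a theorem on operators with resolvent in a Schatten class. Summability takes seven lemmas \cite[Lemmas~4.2--4.8]{MS25}, in which each term of the resolvent expansion is split according to the order of its pole at $\mu_n$. A shorter argument is given in \cite[Sec.~5]{MS25}, but under an extra assumption on $\{\omega_j\}_{j\in\N}$. More recently, the same authors removed the Schatten class condition and allowed arbitrary multiplicities \cite[Thm.~2.4]{MS26}; that proof reuses the summability estimates and adds a new argument for completeness.

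Our aim is to prove both theorems directly. Since Riesz projections are disjoint, the operator
\begin{equation}\label{U.def}
U:=S_0S_0^0+\sum_{n>N}P_nP_n^0
\end{equation}
intertwines the two systems, so it is enough to show that $\|U-I\|<1$. We get this by integrating the single inequality
\begin{equation}\label{key.intro}
\big\|P_k^0\big((z-T)^{-1}-(z-A)^{-1}\big)P_j^0\big\|\leq\frac{2\omega_j\omega_k}{|z-\mu_j||z-\mu_k|}
\end{equation}
over circles and over one vertical line. Because $P_n$ enters \eqref{U.def} only through $P_nP_n^0$, just the case $j=n$ is needed on the circle $|z-\mu_n|=r_n$. There the factor $|z-\mu_n|^{-1}$ offsets the length of the circle, and no residues have to be computed. No basis criterion, completeness theorem or homotopy argument is used: completeness and the equality of ranks follow from the similarity.

Several ingredients are taken from earlier work. Sums of products of projections as in \eqref{U.def} are the device behind Kato's similarity lemma \cite{Kato67}, \cite[Lemma~V.4.17a]{Kato}, which was applied to local subordination in \cite{AM12a,AM12b,MS16}. The factorization of the resolvent and integration along a line in a spectral gap are standard. The majorization of the Neumann series that gives \eqref{key.intro} appears in \cite[Lemma~4.3]{MS25}, where it justifies absolute convergence. Our localization of the spectrum is a condensed form of \cite[Sec.~4.2]{MS25}, and \eqref{schur} below is the Schur test \cite{Schur} with the weights used in \cite{MS19,MS25}. The closest argument is \cite[Sec.~3.3]{MS19}. There finitely many terms in the expansion of $P_n\psi_n$ are treated by the Schur test, while the remainder is estimated in norm, which is where power decay is needed. What we add is to keep the entrywise bound for the whole series and to apply it to $S_0$ as well.

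Section~\ref{sec:prelim} states the two textbook facts that we use. The results are formulated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:small} shows that \eqref{asm:G} can be relaxed to $\limsup_n\cG(n)<1/6$.

\section{Preliminaries}
\label{sec:prelim}

The first fact concerns form sums; see \cite[Thm.~VI.1.33, VI.2.1]{Kato}. Let
\[
a(f,g):=\langle A^{\frac12}f,A^{\frac12}g\rangle, \qquad f,g\in\cD_a:=\Dom(A^{\frac12}).
\]
Suppose that a sesquilinear form $v$ on $\cD_a$ satisfies $|v(f,f)|\leq\alpha\, a(f,f)+\beta\|f\|^2$ with $0\leq\alpha<1$ and $\beta\geq0$. Then $t:=a+v$ is closed and sectorial, and it determines an m-sectorial operator $T$, the \emph{form sum}. We have $u\in\Dom(T)$ and $Tu=f$ if and only if
\begin{equation}\label{T.def}
u\in\cD_a \quad\text{and}\quad t(u,g)=\langle f,g\rangle \ \text{ for all } g\in\cD_a.
\end{equation}

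The second fact concerns Riesz projections; see \cite[Sec.~III.6.4]{Kato}. Let $T$ be closed and let $\Omega$ be an open disc or rectangle with $\partial\Omega\subset\rho(T)$. Then
\[
P_\Omega:=\frac1{2\pi\ii}\int_{\partial\Omega}(z-T)^{-1}\,\dd z
\]
is a bounded projection. It depends only on the set $\sigma(T)\cap\Omega$ and is finitely additive in this set. If $\Omega\cap\Omega'=\emptyset$, the projections are \emph{disjoint}, i.e.~$P_\Omega P_{\Omega'}=P_{\Omega'}P_\Omega=0$.

A system of projections is called \emph{complete} if their ranges span a dense subspace.

\section{Results}
\label{sec:results}

\subsection{Perturbed operator $T$ and its resolvent}

Throughout, $A$ is as in \eqref{A.def}, the sequence $\{\omega_j\}_{j\in\N}\subset[0,\infty)$ satisfies \eqref{asm:l1}, and $v$ is a sesquilinear form on $\cD_a$ with
\begin{equation}\label{asm:v}
|v(P_j^0f,P_k^0g)|\leq\omega_j\omega_k\|P_j^0f\|\|P_k^0g\|, \qquad j,k\in\N,\ f,g\in\cH.
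\end{equation}
For simple eigenvalues this is exactly \eqref{loc.sub.intro}. As in \cite[Sec.~3.1, 4.1]{MS25}, the form is understood to be given by its matrix, i.e.~$v(f,g)=\sum_{j,k}v(P_j^0f,P_k^0g)$ on $\cD_a$; the series converges absolutely by \eqref{v.est} below. We write
\begin{equation}\label{delta.def}
\delta(z):=\sum_{j=1}^\infty\frac{\omega_j^2}{|z-\mu_j|}, \qquad z\in\rho(A),
\end{equation}
which is finite by \eqref{asm:l1}.

\begin{proposition}\label{prop:res}
The form sum $T$ is well defined. If $z\in\rho(A)$ and $\delta(z)\leq1/2$, then $z\in\rho(T)$ and $D(z):=(z-T)^{-1}-(z-A)^{-1}$ satisfies
\begin{equation}\label{key}
\|P_k^0D(z)P_j^0\|\leq\frac{2\omega_j\omega_k}{|z-\mu_j||z-\mu_k|}, \qquad j,k\in\N.
\end{equation}
\end{proposition}

\subsection{Main result (similarity of the projections)}

To treat the two terms of \eqref{asm:G} together, let
\begin{equation}\label{eps.def}
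d_{kn}=d_{nk}:=
\begin{cases}
\frac12|\mu_k-\mu_n|, & k\neq n,\\
r_n, & k=n,
\end{cases}
\qquad\quad
\eps_N:=\sup_{n\geq N}\sum_{k=1}^\infty\frac{\omega_k^2}{d_{kn}}.
\end{equation}
The last sum is at most $2\cG(n)$, which is finite by \eqref{asm:l1}. Hence \eqref{asm:G} gives $\eps_1<\infty$ and $\eps_N\searrow0$.

For $N\in\N$ and $h_1,h_2>0$, consider the pairwise disjoint open sets
\begin{align*}
\Pi_0&:=\{z\in\C:\ -h_1<\Re z<\mu_N+r_N,\ |\Im z|<h_2\},\\
\Pi_n&:=\{z\in\C:\ |z-\mu_n|<r_n\}, \qquad n>N,
\end{align*}
and denote their union by $\Pi$.

\begin{proposition}\label{prop:loc}
Let $\eps_N\leq1/2$. Then there is $h>0$ such that, for all $h_1,h_2\geq h$, we have $\delta(z)\leq1/2$ for $z\notin\Pi$, and consequently
\begin{equation}\label{loc}
\sigma(T)\subset\Pi=\Pi_0\cup\bigcup_{n>N}\Pi_n.
\end{equation}
\end{proposition}

The boundaries of $\Pi_0$ and $\Pi_n$, $n>N$, do not meet $\Pi$. So whenever \eqref{loc} holds, we have the disjoint Riesz projections
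\begin{equation}\label{proj.def}
S_0:=\frac1{2\pi\ii}\int_{\partial\Pi_0}(z-T)^{-1}\,\dd z, \qquad
P_n:=\frac1{2\pi\ii}\int_{\partial\Pi_n}(z-T)^{-1}\,\dd z, \quad n>N.
\end{equation}
The same integrals for $A$ give $S_0^0=P_1^0+\dots+P_N^0$ and $P_n^0$.

\begin{theorem}\label{thm:main}
Let $A$ be as in \eqref{A.def}, let \eqref{asm:l1}, \eqref{asm:G} and \eqref{asm:v} hold, and let $T$ be the form sum.
\begin{enumerate}[\upshape i)]
\item Let $N$ be so large that $\eps_1\eps_N<1/9$ (hence $\eps_N<1/3$), and let $h_1,h_2$ be as in Proposition~\ref{prop:loc}. Then the series \eqref{U.def} converges strongly,
\begin{equation}\label{U.est}
\|U-I\|\leq3\sqrt{\eps_1\eps_N}<1,
\end{equation}
and $W:=U^{-1}$ satisfies
\begin{equation}\label{sim}
S_0=W^{-1}S_0^0W, \qquad P_n=W^{-1}P_n^0W, \quad n>N.
\end{equation}
In particular, the system $\{S_0\}\cup\{P_n\}_{n>N}$ is complete and
\begin{equation}\label{rank}
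\Rank S_0=\Rank S_0^0, \qquad \Rank P_n=\Rank P_n^0, \quad n>N.
\end{equation}
\item For any other $N,h_1,h_2$ such that \eqref{loc} and \eqref{rank} hold, there is also a boundedly invertible $W\in\cB(\cH)$ satisfying \eqref{sim}.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Thm.~3.4]{MS25} and \cite[Thm.~2.4]{MS26}; part ii) serves only to cover every choice of $N,h_1,h_2$ admitted there.

\begin{remark}
If the eigenvalues of $A$ are simple, then $\{U\psi_n\}_{n\in\N}$ is a Riesz basis, and $U\psi_n=P_n\psi_n$ is an eigenvector of $T$ for $n>N$. The first $N$ vectors span $\Ran(S_0)$. Replacing them by a Jordan basis for $T$ in $\Ran(S_0)$, we obtain a Riesz basis of eigenvectors and finitely many root vectors.
\end{remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Perturbed operator $T$ and its resolvent}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
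For $f,g\in\cD_a$ and $z\in\rho(A)$, \eqref{asm:v} and the Cauchy--Schwarz inequality give
\begin{equation}\label{v.est}
|v(f,g)|\leq\sum_{j,k}\omega_j\omega_k\|P_j^0f\|\|P_k^0g\|
\leq\delta(z)\,\big\||z-A|^{\frac12}f\big\|\,\big\||z-A|^{\frac12}g\big\|.
\end{equation}
In particular, $|v(f,f)|\leq\delta(-s)(a(f,f)+s\|f\|^2)$ for $s>0$. By \eqref{asm:l1} and dominated convergence, $\delta(-s)\to0$ as $s\to\infty$, so $T$ is well defined.

Now let $\delta(z)\leq1/2$ and put $K:=\sum_k(z-\mu_k)^{-1/2}P_k^0$, with any choice of the square roots. Then $K^2=(z-A)^{-1}$, and both $K$ and $K^*$ map $\cH$ bijectively onto $\cD_a$. By \eqref{v.est}, the formula $\langle Bx,y\rangle:=v(Kx,K^*y)$ defines an operator with $\|B\|\leq\delta(z)$. Moreover,
\[
z\langle Kx,K^*y\rangle-t(Kx,K^*y)=\langle(I-B)x,y\rangle, \qquad x,y\in\cH.
\]
By \eqref{T.def}, $u=Kx$ therefore solves $(z-T)u=f$ if and only if $(I-B)x=Kf$. Hence $z\in\rho(T)$ and
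\begin{equation}\label{neumann}
(z-T)^{-1}=K(I-B)^{-1}K, \qquad D(z)=\sum_{m=1}^\infty KB^mK.
\end{equation}
Let $b_j:=\omega_j|z-\mu_j|^{-1/2}$, so that $\sum_jb_j^2=\delta(z)$ and, by \eqref{asm:v}, $\|P_k^0BP_j^0\|\leq b_jb_k$. Inserting $I=\sum_lP_l^0$ between the factors, we obtain by induction
\[
\|P_k^0B^mP_j^0\|\leq\delta(z)^{m-1}b_jb_k, \qquad m\in\N.
\]
Since $\sum_{m\geq1}\delta(z)^{m-1}\leq2$, \eqref{key} follows from \eqref{neumann}.
\end{proof}

\subsection{Localization of the spectrum}

If $\mu_n$ is a point of $\sigma(A)$ nearest to $z$, then $|\mu_k-\mu_n|\leq2|z-\mu_k|$ by the triangle inequality. If in addition $|z-\mu_n|\geq r_n$, it follows that
\begin{equation}\label{near}
|z-\mu_k|\geq d_{kn} \ \text{ for all } k\in\N, \qquad\text{and so}\qquad \delta(z)\leq\eps_n.
\end{equation}
By \eqref{rn.def}, this applies in particular on the circle $|z-\mu_n|=r_n$.

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
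Put $\gamma:=\mu_N+r_N$. If $\Re z\geq\gamma$ and $z\notin\Pi$, then \eqref{near} applies with some $n\geq N$, so $\delta(z)\leq\eps_N\leq1/2$. If $\Re z\leq\gamma$, then $|z-\mu_j|\geq\mu_j-\gamma>0$ for all $j>N$, and dominated convergence shows that $\delta(z)\to0$ as $z\to\infty$ in this half-plane. Choose $h>\gamma$ such that $\delta(z)\leq1/2$ there for $|z|\geq h$. For $h_1,h_2\geq h$ this covers all the remaining $z\notin\Pi$, and Proposition~\ref{prop:res} gives \eqref{loc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first integrate \eqref{key} over the contours in \eqref{proj.def}.

\begin{lemma}\label{lem:int}
Let $N,h_1,h_2$ be as in Proposition~\ref{prop:loc}. Then
\begin{align}
\|P_k^0(P_n-P_n^0)P_n^0\|&\leq\frac{2\omega_k\omega_n}{d_{kn}}, \qquad k\in\N,\ n>N, \label{Pn.est}\\
\|S_0-S_0^0\|&\leq\eps_N. \label{S0.est}
\end{align}
\end{lemma}

\begin{proof}
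On $\partial\Pi_n$ we have $\|P_k^0D(z)P_n^0\|\leq2\omega_k\omega_n/(r_nd_{kn})$ by \eqref{key} and \eqref{near}. The circle has length $2\pi r_n$, which proves \eqref{Pn.est}.

For \eqref{S0.est}, fix $j,k$ and integrate $P_k^0D(z)P_j^0$ over $\partial\Pi_0$. Let $h_1=h_2\to\infty$, which changes neither $S_0$ nor $S_0^0$. By \eqref{key} the integrand is $O(|z|^{-2})$, so only the side on the line $\Re z=\gamma=\mu_N+r_N$ contributes in the limit. The Cauchy--Schwarz inequality and $\int_\R(c^2+y^2)^{-1}\dd y=\pi/|c|$ yield
\begin{align*}
\|P_k^0(S_0-S_0^0)P_j^0\|
&\leq\frac1\pi\int_\R\frac{\omega_j\omega_k\,\dd y}{|\gamma+\ii y-\mu_j||\gamma+\ii y-\mu_k|}\\
&\leq\frac{\omega_j}{|\gamma-\mu_j|^{\frac12}}\,\frac{\omega_k}{|\gamma-\mu_k|^{\frac12}}.
\end{align*}
Multiplying by $\|P_j^0f\|\|P_k^0g\|$, summing over $j,k$ and using Cauchy--Schwarz again, we get $|\langle(S_0-S_0^0)f,g\rangle|\leq\delta(\gamma)\|f\|\|g\|$ for all $f,g\in\cH$. Finally, $\delta(\gamma)\leq\eps_N$ by \eqref{near}.
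\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
i) Let $f\in\cH$ have only finitely many non-zero components $f_n:=P_n^0f$. Then
\[
Uf-f=(S_0-S_0^0)S_0^0f+Xf, \qquad Xf:=\sum_{n>N}(P_n-P_n^0)f_n.
\]
By \eqref{Pn.est}, the Cauchy--Schwarz inequality and the symmetry of $d_{kn}$,
\begin{equation}\label{schur}
\begin{aligned}
\|Xf\|^2=\sum_k\|P_k^0Xf\|^2
&\leq4\sum_k\omega_k^2\Big(\sum_{n>N}\frac{\omega_n\|f_n\|}{d_{kn}}\Big)^2\\
&\leq4\sum_k\omega_k^2\Big(\sum_{n>N}\frac{\omega_n^2}{d_{kn}}\Big)\Big(\sum_{n>N}\frac{\|f_n\|^2}{d_{kn}}\Big)\\
&\leq4\eps_1\sum_{n>N}\|f_n\|^2\sum_k\frac{\omega_k^2}{d_{kn}}
\leq4\eps_1\eps_N\|f\|^2.
\end{aligned}
\end{equation}
Together with \eqref{S0.est}, this shows that $U$ extends to a bounded operator with
\[
\|U-I\|\leq\eps_N+2\sqrt{\eps_1\eps_N}\leq3\sqrt{\eps_1\eps_N}<1.
\]
Thus $U$ is boundedly invertible. The partial sums of \eqref{U.def} equal $U(P_1^0+\dots+P_M^0)$, so they converge to $U$ strongly. As each of the two systems of projections is disjoint,
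\[
S_0U=S_0S_0^0=US_0^0, \qquad P_nU=P_nP_n^0=UP_n^0, \quad n>N.
\]
This is \eqref{sim} with $W=U^{-1}$. A similarity preserves completeness and ranks.

ii) Apply i) with some $\wt N>N$ and a rectangle that contains $\Pi_0$ and the discs $\Pi_n$, $N<n\leq\wt N$. The Riesz projections for this rectangle are
\[
\wt S_0=S_0+\sum_{N<n\leq\wt N}P_n, \qquad \wt S_0^0=S_0^0+\sum_{N<n\leq\wt N}P_n^0.
\]
The operator $\wt U$ from i) maps $\Ran(\wt S_0^0)$ onto $\Ran(\wt S_0)$ and $\Ker(\wt S_0^0)$ onto $\Ker(\wt S_0)$. Keep it on the kernel. On the range, replace it by the finite direct sum of isomorphisms $\Ran(S_0^0)\to\Ran(S_0)$ and $\Ran(P_n^0)\to\Ran(P_n)$, $N<n\leq\wt N$, which exist by \eqref{rank}. The new operator is boundedly invertible and maps $\Ran(S_0^0)$ onto $\Ran(S_0)$ and $\Ran(P_n^0)$ onto $\Ran(P_n)$ for all $n>N$. By disjointness, its inverse $W$ satisfies \eqref{sim}.
\end{proof}

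\section{Smallness of $\cG$ instead of decay}
\label{sec:small}

It is remarked in \cite[Sec.~1]{MS25} that $\cG(n)$ need only be sufficiently small for large $n$. The proof above gives this with an absolute constant, which we have not tried to optimize.

\begin{proposition}
Let the assumptions of Theorem~\ref{thm:main} hold, with \eqref{asm:G} replaced by $\limsup_{n\to\infty}\cG(n)<1/6$. Then, for all sufficiently large $N$ and for $h_1,h_2$ as in Proposition~\ref{prop:loc}, we have $\|U-I\|<1$ and \eqref{sim} holds with $W=U^{-1}$. Part {\upshape ii)} of the theorem also remains valid.
\end{proposition}

\begin{proof}
We have $\eps:=\lim_N\eps_N<1/3$, so Proposition~\ref{prop:loc} and Lemma~\ref{lem:int} apply for large $N$. In \eqref{schur}, $\eps_1$ can be replaced by
\[
\tau_N:=\sup_{k\in\N}\sum_{n>N}\frac{\omega_n^2}{d_{kn}}.
\]
For fixed $M$, the sums with $k\geq M$ do not exceed $\eps_M$, and the finitely many others are tails of convergent series. Hence $\limsup_N\tau_N\leq\eps_M$ for every $M$, and therefore
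\[
\limsup_{N\to\infty}\|U-I\|\leq\limsup_{N\to\infty}\big(\eps_N+2\sqrt{\tau_N\eps_N}\big)\leq3\eps<1.
\]
The rest of the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\end{document}
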